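\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diff}{diff}

\title[The gap for difference sets persists until $k = \sqrt n$]{The gap in the local properties problem for difference sets persists until $k = \sqrt n$}
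\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g(n,k,\ell)$ be the least number of positive differences of an $n$-element set of reals in which any $k$ elements span at least $\ell$ differences. For fixed even $k \geq 4$, Das showed that $g(n,k,k^2/4+1)$ is quadratic in $n$, whereas $g(n,k,k^2/4) = O_k(n^c)$ with $c = 2 - 2^{-29}$.

We determine how large $k$ can be before this gap closes. For even $k$ with $(\log n)^8 \leq k \leq n$, we prove that $g(n,k,k^2/4) = O(n^{3/2} + nk)$ and $g(n,k,k^2/4+1) = \Theta(n^2/k + nk)$, with absolute constants. The first bound is sharp for $k \geq \sqrt n$, and for $k < (\log n)^8$ it holds with exponent $3/2 + O(k^{-1/8})$. Thus the gap is present exactly when $k = o(\sqrt n)$. We also show that $g(n,k,k^2/4 - \alpha k)$ has order $n^{4/3}\alpha^{-1/3} + nk$, up to a factor $n^\eps$, whenever $\alpha_0(\eps) \leq \alpha \leq k/64$.
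\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A local properties problem asks how much variety a large object must have when each of its small parts has a prescribed amount. The original example, due to Erd\H{o}s and Shelah, concerns edge-colorings of $K_n$ in which every $K_k$ receives at least $\ell$ colors. Erd\H{o}s and Gy\'arf\'as \cite{EG97} organized that problem around thresholds, meaning the values of $\ell$ at which the number of colors needed changes its rate of growth.

The arithmetic version appears in work of Pohoata and Sheffer \cite{PS19}. For finite $A \subseteq \RR$, let $A - A$ denote the set of \emph{positive} differences between elements of $A$. We say that $A$ has the \emph{$(k,\ell)$-local property} if $\abs{S - S} \geq \ell$ for each $k$-element $S \subseteq A$, and we write $g(n,k,\ell)$ for the least value of $\abs{A - A}$ among $n$-element sets with this property.

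Most work on $g$ treats $k$ as a constant. Here $k$ may be any function of $n$, so \emph{all implied constants are absolute} unless we say otherwise.

\subsection{Previous work}

Fish, Pohoata, and Sheffer \cite{FPS20} and Li \cite{Li22} gave the first bounds specific to $g$. Fish, Lund, and Sheffer \cite{FLS19} found a construction that works for all $k \leq n$ at once. It has $O(n^{\log_2 3})$ differences, and any $k$ of its elements span $\Omega(k^{\log_2 3})$ differences.

Das \cite{Das23} located the point at which $g$ becomes quadratic: for fixed even $k \geq 4$,
\begin{equation} \label{eqn:threshold}
g\left(n,k,\frac{k^2}{4}+1\right) = \Omega_k(n^2) \quad \text{and} \quad g\left(n,k,\frac{k^2}{4}\right) = o(n^2).
\end{equation}
The same paper shows that $g(n,k,3k^2/16+2) = \Omega_k(n^{4/3})$ when $4 \mid k$. In \cite{Das25}, Das proved that the exponent of $n$ drops at the threshold by an amount independent of $k$: for all even $k$,
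\begin{equation} \label{eqn:das}
g\left(n,k,\frac{k^2}{4}\right) = O_k(n^c), \quad \text{where } c = 2 - 2^{-29}.
\end{equation}
For odd $k$, that paper obtains the same bound with $\ell = (k+1)^2/4 - 4$. The proofs remove forbidden linear configurations from a random set one configuration at a time, and they rely on $k$ being fixed.

\subsection{Our question and results}

We ask how wide the gap at $\ell = k^2/4$ is, and how far it survives when $k$ grows with $n$. Our main result lowers the exponent in \eqref{eqn:das} to $3/2 + O(k^{-1/8})$ and extends the bound to the whole range of $k$.

\begin{theorem} \label{thm:main}
There is an absolute constant $C$ such that for all even $k$ with $8 \leq k \leq n$,
\[
\frac{n^{4/3} + nk}{C} \leq g\left(n,k,\frac{k^2}{4}\right) \leq C(n^{3/2} + nk)\, n^{Ck^{-1/8}}.
\]
In particular, $g(n,k,k^2/4)$ is $O(n^{3/2})$ for $(\log n)^8 \leq k \leq \sqrt n$, and it is $\Theta(nk)$ for $\sqrt n \leq k \leq n$.
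\end{theorem}

Thus $3/2$ is the best exponent that can hold throughout the range $(\log n)^8 \leq k \leq \sqrt n$. The upper bound is trivial for $k$ below an absolute constant, which we have not computed. Using \eqref{eqn:das} for those finitely many $k$, we get $g(n,k,k^2/4) = O(n^c + nk)$ uniformly over all even $k \leq n$.

The same construction gives the order of magnitude on the other side of the threshold.

\begin{theorem} \label{thm:above}
For all even $k$ with $4 \leq k \leq n$, we have $g(n,k,k^2/4+1) = \Omega(n^2/k + nk)$. If also $k \geq (\log n)^8$, then
\[
g\left(n,k,\frac{k^2}{4}+1\right) = \Theta\left(\frac{n^2}{k} + nk\right).
\]
\end{theorem}

\begin{corollary} \label{cor:gap}
Let $k = k(n)$ be even, with $4 \leq k \leq n$. Then $g(n,k,k^2/4+1)/g(n,k,k^2/4) \to \infty$ if and only if $k = o(\sqrt n)$.
\end{corollary}

The odd case requires no extra work.

\begin{prop} \label{prop:odd}
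For odd $k \leq n$, the upper bound in Theorem \ref{thm:main} holds for $g(n,k,(k+1)^2/4 - 1)$.
\end{prop}

When $k = o(\sqrt n)$, we do not determine the order of $g(n,k,k^2/4)$ itself. The obstacle is the affine $3$-cube, whose eight points have at most $13$ differences, fewer than $8^2/4$. The best bounds we know for the largest subset of $\{1,\ldots,N\}$ with no such cube are $\Omega(N^{2/3})$ and $O(N^{3/4})$ (see \cite{KKM02, CT18}), and these correspond to our exponents $3/2$ and $4/3$. Menezes \cite{Men26} recently settled the analogous question for hypergraphs, but we do not know a version of that result in the integers.

We can show, however, that the exponent $4/3$ is essentially attained after lowering $\ell$ by only $O(k)$. More generally, we determine $g$ up to a factor $n^\eps$ in a range of $\ell$ whose length is quadratic in $k$.

\begin{theorem} \label{thm:below}
For every $\eps > 0$ there is $\alpha_0$ such that for all even $k \leq n$ and all integers $\alpha_0 \leq \alpha \leq k/64$,
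\[
\Omega\left(\frac{n^{4/3}}{\alpha^{1/3}} + nk\right) \leq g\left(n,k,\frac{k^2}{4} - \alpha k\right) \leq O_\eps\left(n^\eps\left(\frac{n^{4/3}}{\alpha^{1/3}} + nk\right)\right).
\]
\end{theorem}

\begin{remark}
Theorem \ref{thm:below} contradicts the case $r = 3$ of \cite[Theorem 1.4]{FPS20}, which asserts a lower bound $\Omega_k(n^{3/2 - 9/k})$ for $\ell = 2k^2/9 + O(k)$. That assertion is the source of the lower bound on $g(n,k,k^2/4)$ quoted in \cite{Das25}. Its proof finds $r$ translated or reflected copies of an $m$-element set $X$, and credits each pair of copies with $\binom m2$ repetitions among the differences between them. For two translates $X$ and $X + t$, those repetitions all involve the single difference $t$, so they save only $m - 1$. If $r \geq 3$, then two of the copies must be translates. For instance, a generic set $X \cup (X+t) \cup (s - X)$ has $(5m^2 - m)/2 + 1$ differences, which is about $5k^2/18$ for $k = 3m$.
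\end{remark}

\subsection{Overview}

A set of $k/2$ pairs with a common sum, called a \emph{star} in \cite{Das25}, has at most $k^2/4$ differences. We keep the stability strategy of that paper: first show that a $k$-element subset with few differences is almost a star, and then count exactly. The constructions, and the proofs of both steps, are different.

For Theorems \ref{thm:main} and \ref{thm:above}, we take a random subset of a paraboloid in $\FF_p^3$. Repeated differences on the paraboloid correspond to rectangles in $\FF_p^2$, a fact familiar from restriction theory (see \cite{Lew20}). This makes the exact count near a star very short. For the stability step we use the recent Szemer\'edi--Trotter theorem over $\FF_p$, due to Lewko \cite{Lew26} and independently to Miao and Xie \cite{MX26}. The randomness excludes sets with many evenly spread rectangles, which we call \emph{cores}. We count cores by reconstructing them from small fingerprints, in the spirit of the container method \cite{BMS15, ST15}. For $k \geq (\log p)^8$ there are only $e^{O(k)}$ cores, so a random subset of constant density avoids them all. Theorem \ref{thm:below} uses a similar plan with a random set of integers.

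Section \ref{sec:setup} contains definitions and the two main lemmas, which are proved in Sections \ref{sec:random} and \ref{sec:structure}. Section \ref{sec:lower} gives the lower bounds, and Section \ref{sec:deduce} deduces the results at the threshold. Section \ref{sec:below} proves Theorem \ref{thm:below}.

\section{Setup} \label{sec:setup}

\subsection{Conventions}

Let $S$ be a finite subset of $\RR$ or of $\FF_p^3$, with $p$ an odd prime. The \emph{difference} of a pair $\{a,b\}$ is $\pm(a - b)$, and $\diff(S)$ is the number of distinct differences of pairs in $S$. For $S \subseteq \RR$ this equals $\abs{S - S}$. If $\mu(d)$ denotes the number of $(a,b) \in S^2$ with $a - b = d$, then
\begin{equation} \label{eqn:weights}
\diff(S) = \sum_{\{a,b\} \subseteq S,\ a \neq b} \frac{1}{\mu(a - b)}.
\end{equation}

A \emph{parallelogram} is a set of four distinct elements with $a + d = b + c$. Its \emph{diagonals} are $\{a,d\}$ and $\{b,c\}$, and its other four pairs are \emph{sides}. In a set with no $3$-term arithmetic progression ($3$-AP), two distinct pairs have the same difference exactly when they are opposite sides of a parallelogram.

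A \emph{star} is a set $Z$ with $Z = s - Z$ and $s/2 \notin Z$ for some $s$. The reflection $x \mapsto s - x$ splits the pairs in $Z$ into $\abs Z^2/4$ orbits and preserves their differences. Hence $\diff(Z) \leq \abs Z^2/4$.

We will pass from a large set of integers to one of the right size as follows.

\begin{lemma} \label{lem:interval}
If $B$ is a set of at least $n$ integers in an interval of length $N$, then some $n$-element subset of $B$ has at most $2nN/\abs B$ differences.
\end{lemma}

\begin{proof}
We can form at least $\abs B/2n$ disjoint blocks of $n$ consecutive elements of $B$. One of them has diameter at most $2nN/\abs B$.
\end{proof}

\subsection{Two facts about hypergraphs}

Let $\cH$ be a family of $4$-element subsets of $S$. The \emph{degree} of a point is the number of members containing it. The \emph{codegree} of $\cH$ is the largest number of members containing a given pair. If $\abs{\cH} > D\abs S$, then repeatedly deleting points of degree less than $D$ leaves a nonempty set in which all degrees are at least $D$. We call this \emph{peeling}. A \emph{$\theta$-random} subset contains each point independently with probability $\theta$.

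\begin{lemma} \label{lem:sample}
Suppose that $\cH$ has codegree at most $\Delta$ and $x$ has degree at least $D$. Let $F$ be a $\theta$-random subset of $S$. With probability at least $1 - \exp(-\theta^3D/(24\Delta))$, at least $\theta^3D/2$ members containing $x$ have their other three points in $F$.
\end{lemma}

\begin{proof}
Remove $x$ from each member containing it, and let $X$ count the resulting triples that lie in $F$. Janson's inequality \cite[Theorem 2.14]{JLR00} gives $\Pr[X \leq \EE X/2] \leq \exp(-(\EE X)^2/(8\overline\Delta))$, where $\overline\Delta$ is the sum of $\Pr[e \cup f \subseteq F]$ over ordered pairs of intersecting, possibly equal, triples. Each triple meets at most $3\Delta$ triples, so $\overline\Delta \leq 3\Delta\,\EE X$. Finally, $\EE X \geq \theta^3D$.
\end{proof}

\subsection{The paraboloid}

Let $p \equiv 3 \pmod 4$ be prime, so that $x \cdot x \neq 0$ for every nonzero $x \in \FF_p^2$. We identify $x \in \FF_p^2$ with the point $\hat x = (x, x \cdot x) \in \FF_p^3$. For $S \subseteq \FF_p^2$, differences, stars, $\mu$, and $\diff$ always refer to the corresponding subset of $\FF_p^3$.

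A \emph{circle} with center $o$ is a set $\{x : (x - o) \cdot (x - o) = r\}$ with $r \neq 0$, and its points $x$ and $2o - x$ are \emph{antipodal}. A \emph{curve} is a line or a circle. A \emph{rectangle} is a set $\{a, a+u, a+v, a+u+v\}$ with $u, v \neq 0$ and $u \cdot v = 0$. Such $u$ and $v$ are linearly independent, so opposite sides of a rectangle lie on distinct parallel lines.

\begin{lemma} \label{lem:geometry}
The following statements hold in $\FF_p^2$.
\begin{enumerate}[(i)]
\item Two distinct pairs have the same difference if and only if they are opposite sides of a rectangle.
\item The nonempty stars are exactly the unions of antipodal pairs on one circle. In particular, the diagonals of a rectangle are antipodal pairs on a circle, its \emph{circumcircle}, which is determined by either diagonal.
\item Two distinct curves share at most two points.
\end{enumerate}
\end{lemma}

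\begin{proof}
For (i), if $b = a + u$, $c = a + v$, and $d = a + u + v$, then $\hat a + \hat d - \hat b - \hat c = (0, 2u \cdot v)$. For (ii), if $a = o + u$ and $d = o - u$, then $\hat a + \hat d = (2o, 2o \cdot o + 2u \cdot u)$, which carries the same information as $(o, u \cdot u)$. For (iii), the equation of a circle restricts to a polynomial of degree exactly $2$ on any line. Subtracting the equations of two distinct circles gives either the equation of a line or an equation with no solutions.
\end{proof}

\subsection{Cores and the main lemmas}

Let $T \geq 4$ be a large absolute constant, to be chosen in Section \ref{sec:structure}. A \emph{$k$-core} is a nonempty set $S \subseteq \FF_p^2$ with $\abs S \leq k$ which contains a family $\cH$ of rectangles such that
\begin{itemize}
\item every point of $S$ has degree at least $k/200$;
\item $\cH$ has codegree at most $2k^{3/5}$; and
\item every member of $\cH$ has two opposite sides whose lines each contain at most $T$ points of $S$.
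\end{itemize}

The upper bounds at the threshold rest on the next two lemmas. In both, $C_0$ is a sufficiently large absolute constant and $C_0 \leq k \leq p$.

\begin{lemma} \label{lem:random}
If $\rho \leq C_0^{-1}p^{-C_0k^{-1/8}}$, then a $\rho$-random subset of $\FF_p^2$ contains a $k$-core with probability at most $1/4$.
\end{lemma}

\begin{lemma} \label{lem:structure}
Let $S \subseteq \FF_p^2$ be a $k$-element set containing no $k$-core. Then either $S$ is a star and $\diff(S) = k^2/4$, or $\diff(S) \geq (k+1)^2/4 - 1$.
\end{lemma}

\section{The random construction} \label{sec:random}

In this section we prove Lemma \ref{lem:random}. The main step is to count cores.

\begin{lemma} \label{lem:count}
For large $k$, the number of $k$-cores is at most $e^{O(k)}p^{12k^{7/8}}$.
\end{lemma}

\begin{proof}
For $F \subseteq \FF_p^2$ and $x \in \FF_p^2$, let $r_F(x)$ count the rectangles that have $x$ as a vertex, have their other three vertices in $F$, and have two opposite sides whose lines each contain at most $T$ points of $F$. We claim that
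\begin{equation} \label{eqn:total}
\sum_x r_F(x) \leq T\abs F^2.
\end{equation}
Indeed, let $a$ be the vertex opposite $x$, and name its neighbors $b$ and $c$ so that the line $ac$ contains at most $T$ points of $F$. There are at most $\abs F^2$ choices for $(a,b)$. These determine the line $ac$, which leaves at most $T$ choices for $c$, and then $x$ is determined.

Put $\theta_i = 2^{-i}$, and choose $h$ with $k^{-1/8} \leq \theta_h < 2k^{-1/8}$. Let $S$ be a $k$-core and $1 \leq i \leq h$, and take a $\theta_i$-random subset $F_i \subseteq S$. By Lemma \ref{lem:sample}, each $x \in S$ satisfies $r_{F_i}(x) \geq \theta_i^3k/400$ except with probability at most $\exp(-k^{1/40}/9600) < 1/(2k)$. Also $\abs{F_i} \leq 2\theta_ik$ with probability at least $1/2$. So we can fix $F_i \subseteq S$ with $\abs{F_i} \leq 2\theta_ik$ and
\[
S \subseteq U_i := \{x \in \FF_p^2 : r_{F_i}(x) \geq \theta_i^3k/400\}.
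\]
The set $U_i$ is determined by $F_i$, and \eqref{eqn:total} gives $\abs{U_i} \leq 1600Tk/\theta_i$.

Set $F_0 = S$, and count the possible sequences $F_h, F_{h-1}, \ldots, F_0$ in this order. Since $\abs{F_h} \leq 4k^{7/8}$, there are at most $p^{12k^{7/8}}$ choices for $F_h$. Given $F_i$, the set $F_{i-1}$ is a subset of $U_i$ of size at most $4\theta_ik$, so there are at most $(400eT/\theta_i^2)^{4\theta_ik}$ choices for it. The product of these bounds is $e^{O(k)}$, because $\sum_i i2^{-i}$ converges.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:random}]
A point of a $k$-core $S$ has degree at most $T\abs S$, as we see by choosing its two neighbors as in the proof of \eqref{eqn:total}. Hence $\abs S \geq k/(200T)$. The expected number of $k$-cores in a $\rho$-random set is therefore at most
\[
e^{O(k)}p^{12k^{7/8}}\rho^{k/(200T)},
\]
which is at most $1/4$ if $C_0$ is large enough.
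\end{proof}

\section{Proof of Lemma \ref{lem:structure}} \label{sec:structure}

Throughout this section, $S \subseteq \FF_p^2$ has $k \leq p$ elements and contains no $k$-core, and $k$ is large compared to $T$. For a circle $\Gamma$, let $Z_\Gamma$ be the union of the antipodal pairs of $\Gamma$ that lie in $S$.

\subsection{Rich and poor curves}

We use the following form of the Szemer\'edi--Trotter theorem.

\begin{theorem}[{\cite[Theorem 1]{Lew26}}]
Any $k$ points and $h$ lines in $\FF_p^2$ have at most $3(kh)^{2/3} + k + h + kh/p$ incidences.
\end{theorem}

If $h$ lines each contain at least $t \geq 4$ points of $S$, this gives $th/2 \leq 3(kh)^{2/3} + k$, so $h = O(k^2/t^3 + k/t)$.

Call a curve \emph{rich} if it contains more than $k^{3/5}$ points of $S$. Call a line \emph{poor} if it contains at most $T$ points of $S$. Summing the last estimate over dyadic values of $t$, as in the proof of Beck's theorem \cite{Bec83}, we obtain
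\begin{equation} \label{eqn:beck}
\sum_{\Lambda \text{ neither poor nor rich}} \abs{\Lambda \cap S}^2 = O\left(\frac{k^2}{T} + k^{8/5}\right), \qquad
\sum_{\Lambda \text{ not poor}} \abs{\Lambda \cap S} = O\left(\frac{k^2}{T^2} + k\log k\right).
\end{equation}
Here $\Lambda$ ranges over lines, and the implied constants do not depend on $T$.

By Lemma \ref{lem:geometry}(iii) and inclusion--exclusion, any $h$ curves have at most $k + h^2$ incidences with $S$. Taking $h = \lceil 2k^{2/5} \rceil$ shows that there are at most $2k^{2/5}$ rich curves. Consequently,
\begin{equation} \label{eqn:rich}
\sum_{\Gamma \text{ rich}} \abs{\Gamma \cap S} \leq k + 4k^{4/5}.
\end{equation}

\subsection{A stability statement}

\begin{lemma} \label{lem:stability}
If $\abs{Z_\Gamma} \leq 5k/6$ for every circle $\Gamma$, then $\diff(S) \geq (k+1)^2/4$.
\end{lemma}

\begin{proof}
Call a rectangle in $S$ \emph{tame} if two of its opposite sides lie on poor lines, no side lies on a rich line, and its circumcircle is not rich. A pair $\{a,b\}$ is a side of at most $k^{3/5}$ tame rectangles, since such a rectangle is determined by a point on the perpendicular to $ab$ at $a$. It is a diagonal of at most $k^{3/5}$ tame rectangles, since such a rectangle is determined by a third point on its circumcircle. So there are at most $k^2/200$ tame rectangles, as otherwise peeling would give a $k$-core.

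Consider a pair $\{a,b\} \subseteq S$ whose line $\Lambda$ is not rich, and let $\Lambda_a$ and $\Lambda_b$ be the perpendiculars to $\Lambda$ at $a$ and $b$. We call the pair \emph{ordinary} unless one of the following holds.
\begin{enumerate}[(1)]
\item $\Lambda$ is not poor. By \eqref{eqn:beck}, there are $O(k^2/T + k^{8/5})$ such pairs.
\item $\Lambda$ is poor, but $\Lambda_a$ or $\Lambda_b$ is not. The incidence $(a, \Lambda_a)$ determines $\Lambda$ and leaves at most $T$ choices for $b$. So \eqref{eqn:beck} gives $O(k^2/T + Tk\log k)$ such pairs.
\item $\Lambda$ is poor and parallel to a rich line. There are at most $2k^{2/5} \cdot kT$ such pairs.
\item The pair lies on two rich circles. There are at most $4k^{4/5}$ such pairs.
\item The pair is a side of a tame rectangle. There are at most $k^2/50$ such pairs.
\end{enumerate}
We choose $T$ so that, for large $k$, these exceptions number at most $k^2/30$ in total.

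Suppose an ordinary pair is a side of a rectangle in $S$. By (1)--(3), three sides of the rectangle lie on poor lines and the fourth does not lie on a rich line. By (5), its circumcircle $\Gamma$ must then be rich. By (4), $\Gamma$ is determined by the pair, and hence so is the rectangle. Thus an ordinary pair $\{a,b\}$ has $\mu(a - b) \leq 2$, with equality only if $a, b \in Z_\Gamma$ for a rich circle $\Gamma$. It follows that the number of distinct differences of ordinary pairs is at least the number of ordinary pairs minus $\sum_\Gamma \abs{Z_\Gamma}^2/4$, where the sum is over rich circles.

Next we treat pairs on rich lines. Suppose the rich lines in a direction $u$ contain $m_u$ points of $S$ altogether, and the fullest of them contains $l$ points. Keep the pairs on that line and discard the pairs on the others. This discards at most $l(m_u - l)/2 \leq m_u^2/8$ pairs. Distinct pairs with the same difference lie on distinct parallel lines. So the differences of the kept pairs are distinct from one another and, by (3), from those of ordinary pairs.

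Using $\abs{Z_\Gamma} \leq 5k/6$, $m_u \leq k$, and \eqref{eqn:rich}, we conclude that
\[
\diff(S) \geq \binom k2 - \frac{k^2}{30} - \sum_\Gamma \frac{\abs{Z_\Gamma}^2}{4} - \sum_u \frac{m_u^2}{8}
\geq \binom k2 - \frac{k^2}{30} - \frac{5k}{24}(k + 4k^{4/5}).
\]
The right-hand side is $(31/120 - o(1))k^2$, which exceeds $(k+1)^2/4$ for large $k$.
\end{proof}

\subsection{The huge-star case}

\begin{lemma} \label{lem:huge-star}
If $Z = Z_\Gamma$ has $k - j$ elements, then
\[
\diff(S) \geq \frac{k^2}{4} + j\left(\frac k2 + 2 - \frac{11j}{4}\right).
\]
\end{lemma}

\begin{proof}
Let $Y = S \setminus Z$. List one pair from each of the $\abs Z^2/4$ orbits of pairs in $Z$ under the antipodal map, and list all $j\abs Z$ pairs with one point in $Y$ and one in $Z$. We count \emph{coincidences}, meaning two listed pairs that are opposite sides of a rectangle.

A rectangle with three vertices in $Z$ has circumcircle $\Gamma$, by Lemma \ref{lem:geometry}(iii). It therefore consists of two antipodal pairs of $Z$. Its opposite sides lie in the same orbit, so it gives no coincidence.

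Every coincidence thus comes from a rectangle with two vertices $y, y' \in Y$ and two in $Z$. Fix $\{y,y'\}$. At most two such rectangles have it as a side, because the perpendicular to $yy'$ at $y$ meets $\Gamma$ at most twice. Each of these gives one coincidence. At most one such rectangle has it as a diagonal, because the circle on which $y$ and $y'$ are antipodal is not $\Gamma$ (otherwise $y, y' \in Z$). This rectangle gives two coincidences. Hence
\[
\diff(S) \geq \frac{(k-j)^2}{4} + j(k - j) - 4\binom j2,
\]
which is the stated bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:structure}]
By Lemma \ref{lem:stability}, we may assume that Lemma \ref{lem:huge-star} applies with $j \leq k/6$. If $j = 0$, then $S$ is a star and $\diff(S) = k^2/4$. Otherwise, note that the bound in Lemma \ref{lem:huge-star} is concave in $j$. It equals $(k+1)^2/4 - 1$ at $j = 1$, and it is larger than this at $j = k/6$.
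\end{proof}

\section{Lower bounds} \label{sec:lower}

The first bound is a standard averaging argument.

\begin{lemma} \label{lem:linear}
For $k \leq n$, we have $g(n,k,\ell) \geq n\ell/(2k)$.
\end{lemma}

\begin{proof}
Let $A$ be an $n$-element set with the $(k,\ell)$-local property. After applying a generic $\QQ$-linear map to $\QQ$ and scaling, we may assume $A \subseteq \ZZ$. For uniformly random $\xi \in [0,1]$ and $d \in A - A$, the number $\xi d$ is within $k/n$ of an integer with probability at most $2k/n$. Fix $\xi$ for which this happens for at most $2k\abs{A - A}/n$ differences $d$. By averaging, some arc of length $k/n$ in $\RR/\ZZ$ contains $\xi a$ for at least $k$ elements $a \in A$. All their differences are among those just counted, so $\ell \leq 2k\abs{A - A}/n$.
\end{proof}

The remaining bounds adapt arguments of \cite{Das23}. Let $\abs A = n$ and $\abs{A - A} = N$. By Cauchy--Schwarz, $a - b = c - d$ has at least $n^4/(2N+1)$ solutions in $A$. Writing the equation as $a + d = b + c$, we see that some sum has at least $n^2/(2N+1)$ ordered representations. So $A$ contains a star $Z$ with
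\begin{equation} \label{eqn:star}
\abs Z \geq \frac{n^2}{3N} - 1.
\end{equation}

\begin{lemma} \label{lem:cubes}
Let $m \geq 2$ be an integer, let $k$ be even with $4m \leq k \leq n$, and let $\ell > k^2/4 - \lfloor k/(4m) \rfloor(m^2 - 1)$. Then $g(n,k,\ell) = \Omega(n^{4/3}m^{-1/3} + nk)$.
\end{lemma}

\begin{proof}
Let $A$ have the $(k,\ell)$-local property, with $N$ and $Z$ as above. Since $\ell \geq 3k^2/16$, Lemma \ref{lem:linear} gives $N = \Omega(nk)$. Suppose that $N \leq \beta n^{4/3}m^{-1/3}$ for a sufficiently small absolute constant $\beta$. Then $k = O(\beta n^{1/3})$, and \eqref{eqn:star} gives $\abs Z \geq 2k$ and $\abs Z^2 \geq 128mN$. Translate so that $Z = -Z$.

Any set of at least $\abs Z/4$ positive elements of $Z$ has at least $\abs Z^2/64 \geq 2mN$ pairs. So it contains $2m$ pairs with a common difference $d$, and hence $m$ disjoint such pairs. These pairs and their negatives form a \emph{block} of $4m$ points. The block has the form $X + \{0,d\}$ for a star $X$ of size $2m$, so it has at most $3m^2 + 1 = (4m)^2/4 - (m^2 - 1)$ differences.

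Greedily choose $\lfloor k/(4m) \rfloor$ disjoint blocks, and add pairs $\{z, -z\} \subseteq Z$ until there are $k$ points. Between two disjoint sets $Z_1 = -Z_1$ and $Z_2 = -Z_2$ of nonzero numbers there are at most $\abs{Z_1}\abs{Z_2}/2$ differences, so the savings of the blocks add up. The resulting set has at most $k^2/4 - \lfloor k/(4m) \rfloor(m^2 - 1) < \ell$ differences, a contradiction.
\end{proof}

Taking $m = 2$ gives the lower bound in Theorem \ref{thm:main}. Taking $m = 16\alpha$ gives the lower bound in Theorem \ref{thm:below}, since then $\lfloor k/(4m) \rfloor(m^2 - 1) > km/16 = \alpha k$. For Theorem \ref{thm:above}, a set with the $(k, k^2/4 + 1)$-local property has no star of size $k$ or more. So \eqref{eqn:star} gives $N = \Omega(n^2/k)$, and Lemma \ref{lem:linear} gives $N = \Omega(nk)$.

\section{Upper bounds at the threshold} \label{sec:deduce}

To move from $\FF_p^3$ to $\ZZ$, represent each coordinate by an integer in $\{0, \ldots, p-1\}$ and send $(x,y,z)$ to $x + 2py + 4p^2z \in [0, 4p^3)$. Adding two such numbers produces no carries in base $2p$. So equal differences in $\ZZ$ come from equal differences in $\FF_p^3$, and the map does not decrease the number of differences of any set.

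Suppose that $n \geq k$, that $k$, $p$, and $\rho$ satisfy the hypotheses of Lemma \ref{lem:random}, and that $\rho p^2 \geq 2n$. By Chebyshev's inequality, a $\rho$-random set $B \subseteq \FF_p^2$ has at least $\rho p^2/2$ elements with probability at least $3/4$. So with probability at least $1/2$, it is this large and contains no $k$-core. Lemmas \ref{lem:structure} and \ref{lem:interval} then give an $n$-element set $A \subseteq \ZZ$ with
\begin{equation} \label{eqn:size}
\abs{A - A} \leq 16np/\rho.
\end{equation}
Every $k$-element subset of $A$ has at least $(k+1)^2/4 - 1$ differences, unless it is the image of a star in $B$, in which case it has at least $k^2/4$.

Below we use the fact that every $x \geq 1$ is followed by a prime $p \equiv 3 \pmod 4$ with $p = O(x)$.

\begin{proof}[Proof of Theorem \ref{thm:main} and Proposition \ref{prop:odd}]
Put $\gamma = C_0k^{-1/8}$. We may assume $\gamma \leq 1$, since otherwise, for large $C$, a set with all differences distinct satisfies the bound. Let $p \equiv 3 \pmod 4$ be the least prime with $p \geq k$ and $p^{2 - \gamma} \geq 2C_0n$, and let $\rho = C_0^{-1}p^{-\gamma}$. As $1/(2 - \gamma) \leq (1 + \gamma)/2$, we have $p = O(k + n^{(1+\gamma)/2}) = O(n)$. So \eqref{eqn:size} gives
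\[
\abs{A - A} = O(np^{1+\gamma}) = O\big((n^{3/2} + nk)\,n^{2\gamma}\big).
\]
This proves the theorem. It also proves the proposition, because stars have even size.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:above}]
It remains to prove the upper bound, and we may assume that $n$ is large. Put $\beta = C_0^{-1}e^{-2C_0}$. Let $p \equiv 3 \pmod 4$ be the least prime with $p \geq k$ and $\beta k^{1/2}p^{3/2} \geq 2n$, and let $\rho = \beta\sqrt{k/p}$. Then $p^{3/2} = O(k^{3/2} + nk^{-1/2})$, and in particular $p \leq n^2$. Since $k \geq (\log n)^8$, we have $\rho \leq \beta \leq C_0^{-1}p^{-C_0k^{-1/8}}$, so the construction applies.

There are at most $p^3$ circles, each with at most $p$ antipodal pairs. The expected number of stars of size $k$ in $B$ is therefore at most
\[
p^3\binom{p}{k/2}\rho^k \leq p^3(2e\beta^2)^{k/2} < \frac14.
\]
So we can also require that $B$ has no such star. Then every $k$-element subset of $A$ has at least $(k+1)^2/4 - 1 \geq k^2/4 + 1$ differences, and \eqref{eqn:size} gives $\abs{A - A} = O(np^{3/2}k^{-1/2}) = O(nk + n^2/k)$.
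\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gap}]
Fix $k_1 \geq 8$ with $Ck_1^{-1/8} \leq 1/4$. For $k \leq k_1$, the ratio tends to infinity by \eqref{eqn:threshold}. By Theorems \ref{thm:main} and \ref{thm:above}, it is $\Omega(n^{1/4}/k)$ for $k_1 \leq k \leq (\log n)^8$, and it is $\Omega(\sqrt n/k)$ for $(\log n)^8 \leq k \leq \sqrt n$. Conversely, it is $O(1 + n/k^2)$ for $k \geq (\log n)^8$, so it is bounded along any subsequence on which $k = \Omega(\sqrt n)$.
\end{proof}

\section{Below the threshold} \label{sec:below}

In this section we prove the upper bound in Theorem \ref{thm:below}. Fix $0 < \eps < 1$, and from now on allow implied constants to depend on $\eps$. Let $L \geq 1000/\eps$ be a multiple of $32$, and set
\[
\theta = \frac{1}{1000L}, \qquad R = \frac{100}{\theta^3}, \qquad \eta = 10^{-6}, \qquad \lambda = \frac{\eta}{2R}, \qquad M = \frac 3\lambda.
\]
Let $K$ be an integer that is sufficiently large in terms of $\eps$, let $1 \leq m \leq K$ be an integer, and put $N = mK^4$.

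An \emph{isometry} is a map $x \mapsto x + t$ (a translation) or $x \mapsto t - x$ (a reflection), where $t \in \ZZ$. A \emph{representation} of $x$ over $F$ is a triple $(a,b,c) \in F^3$ with $x = a + b - c$.

\subsection{The construction}

\begin{lemma} \label{lem:integer-set}
There is a $3$-AP-free set $B \subseteq \{1, \ldots, N\}$ with $\abs B \geq mK^{3 - 2\eps}$ and the following properties, where $F$ ranges over nonempty subsets of $B$ with $\abs F \leq K$.
\begin{enumerate}[(B1)]
\item For any three distinct non-identity isometries, at most $Lm$ elements of $B$ are mapped into $B$ by all three.
\item At most $L\abs F$ elements of $B$ have at least $\abs F^2K^{-1-\eps/2}$ representations over $F$.
\item Every star in $B$ has at most $L\abs F$ elements with a representation over $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Behrend's theorem \cite{Beh46}, $\{1, \ldots, N\}$ has a $3$-AP-free subset of size $N^{1 - o(1)} \geq 2NK^{-\eps}$. Let $B$ be a $\delta$-random subset of it, where $\delta = K^{-1-\eps}$. With high probability, $\abs B \geq \delta NK^{-\eps} = mK^{3-2\eps}$. We check that each property also holds with high probability, using $N \leq K^5$.

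For (B1), at most $4N$ isometries are relevant. Fix three of them, say $\phi_1$, $\phi_2$, $\phi_3$, and consider the sets $\{x, \phi_1x, \phi_2x, \phi_3x\}$. All but at most six values of $x$ give four distinct points, and each set meets the sets of at most $16$ values of $x$. So if (B1) fails, then $B$ contains $h = Lm/32$ disjoint $4$-element sets of this form. This has probability at most $\binom Nh\delta^{4h} \leq (eN\delta^4/h)^h \leq K^{-\eps L/8}$, which is enough for a union bound.

For (B2), fix $F \subseteq \{1, \ldots, N\}$ of size $f \leq K$. At most $fK^{1+\eps/2}$ integers have the stated number of representations. The probability that $Lf$ of them lie in $B$ is at most $(eK^{1+\eps/2}\delta/L)^{Lf} \leq K^{-\eps Lf/2}$.

For (B3), also fix the sum $s$ of the star. At most $f^3 \leq fK^2$ of the disjoint pairs $\{x, s - x\}$ contain an integer with a representation over $F$. The probability that $Lf/2$ of these pairs lie in $B$ is at most $(2eK^2\delta^2/L)^{Lf/2} \leq K^{-\eps Lf}$.

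There are at most $2K^{5f+5}$ choices of $(F,s)$, so the last two estimates can be summed over all of them and over $f \geq 1$.
\end{proof}

Fix such a set $B$. Our goal is the following statement.

\begin{lemma} \label{lem:below}
There is an integer $\alpha_0 = \alpha_0(\eps)$ such that every $S \subseteq B$ with $\abs S = k \leq K$ has $\diff(S) \geq k^2/4 - \alpha_0mk$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:below} from Lemma \ref{lem:below}]
Take $m = \lfloor \alpha/\alpha_0 \rfloor$, and let $K$ be the least admissible integer with $K \geq k$ and $mK^{3-2\eps} \geq n$. Then $K = O(n)$ and $K = O(k + (n/\alpha)^{1/3}n^\eps)$. By Lemma \ref{lem:interval}, some $n$-element subset of $B$ has at most
\[
2nK^{1+2\eps} = O\big(n^{3\eps}(n^{4/3}\alpha^{-1/3} + nk)\big)
\]
differences. It has the $(k, k^2/4 - \alpha k)$-local property. Replacing $\eps$ by $\eps/3$ finishes the proof.
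\end{proof}

\subsection{Some useful observations}

Say that $x \in S$ is \emph{covered in $S$} if some set $W_x \subseteq S \setminus \{x\}$ of at most $3R$ points meets every parallelogram in $S$ that contains $x$.

\begin{lemma} \label{lem:sparse}
Let $S \subseteq B$ with $\abs S = k \leq K$.
\begin{enumerate}[(i)]
\item A family of parallelograms in $S$ with codegree at most $2\lambda k$ has at most $\eta k^2$ members.
\item For any star $Z \subseteq B$, all but at most $k/100$ points of $S \cap Z$ are covered in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, peeling gives a nonempty set $S' \subseteq S$ in which all degrees are at least $\eta k$. Let $F$ be a $\theta$-random subset of $S'$. By Lemma \ref{lem:sample}, each point of $S'$ has at least $\theta^3\eta k/2$ representations over $F$, except with probability at most $e^{-100/24} < 1/10$. By Markov's inequality, we can fix $F$ with $\abs F \leq 2\theta\abs{S'}$ such that at least half of the points of $S'$ have this many representations. For large $K$ we have $\theta^3\eta k/2 \geq kK^{-\eps/2} \geq \abs F^2K^{-1-\eps/2}$. Since $\abs{S'}/2 > L\abs F$, this contradicts (B2).

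For (ii), a point $x$ that is not covered lies in $R$ parallelograms which pairwise meet only at $x$; otherwise, a maximal such family would provide $W_x$. Let $F$ be a $\theta$-random subset of $S$. Then $x$ has a representation over $F$, except with probability at most $(1 - \theta^3)^R < 1/10$. If (ii) fails, we can therefore fix $F$ with $\abs F \leq 2\theta k$ such that at least $k/200$ points of $Z$ have a representation. Since $L\abs F \leq k/500$, this contradicts (B3).
\end{proof}

For the rest of the section, fix $S \subseteq B$ with $\abs S = k \leq K$. To prove Lemma \ref{lem:below}, we may assume that $\diff(S) \leq k^2/4$ and that $k \geq 4\alpha_0m$. Thus $m/k$ is as small as we wish in terms of $\eps$.

For an isometry $\phi$, let $D_\phi = \{x \in S : \phi x \in S\}$. If $\cG$ is a set of at most $M$ non-identity isometries, then by (B1) at most $M^3Lm$ points lie in three or more of the sets $D_\phi$ with $\phi \in \cG$. So every $U \subseteq S$ satisfies
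\begin{equation} \label{eqn:domains}
\sum_{\phi \in \cG} \abs{D_\phi \cap U} \leq 2\abs U + M^4Lm.
\end{equation}
Call $\phi \neq \id$ \emph{popular on $U$} if $\abs{D_\phi \cap U} \geq \lambda\abs U$. By \eqref{eqn:domains}, if $\abs U > M^4Lm$, then fewer than $M$ isometries are popular on $U$.

\subsection{Finding a huge star}

\begin{lemma} \label{lem:stability-below}
There is a reflection $\sigma$ with $\abs{D_\sigma} \geq 0.99k$.
\end{lemma}

\begin{proof}
In this proof, popular means popular on $S$. Let $\Phi(x)$ be the set of popular $\phi$ with $x \in D_\phi$. Call $x$ \emph{typical} if $\abs{\Phi(x)} \leq 2$; all but $O(m)$ points are typical. For $i \in \{0,1,2\}$, let $P_ik^2$ be the number of ordered pairs $(a,b)$ of typical points with $\abs{\Phi(a) \cap \Phi(b)} = i$. Then $P_0 + P_1 + P_2 = 1 - O(m/k)$.

\emph{Step 1: Counting differences.} Call a parallelogram with $a + d = b + c$ \emph{tame} if none of $x \mapsto x + b - a$, $x \mapsto x + c - a$, and $x \mapsto a + d - x$ is popular. The tame parallelograms have codegree at most $2\lambda k$. By Lemma \ref{lem:sparse}(i), at most $8\eta k^2$ ordered pairs are sides of tame parallelograms. Only $O(k)$ ordered pairs $(a,b)$ are such that translation by $b - a$ is popular.

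Take any other pair $(a,b)$ with $a \neq b$. For each parallelogram with side $\{a,b\}$, some popular isometry carries that side to the opposite side. Hence $\mu(a - b) \leq 1 + \abs{\Phi(a) \cap \Phi(b)}$. Now \eqref{eqn:weights} gives
\[
\frac12 \geq \frac{2\diff(S)}{k^2} \geq P_0 + \frac{P_1}{2} + \frac{P_2}{3} - 8\eta - O(m/k),
\]
and therefore
\begin{equation} \label{eqn:p0}
\frac{P_0}{2} - \frac{P_2}{6} \leq 8\eta + O(m/k).
\end{equation}

\emph{Step 2: Comparing $P_2$ with $P_0$.} Call a set $\{\phi,\psi\}$ of two non-identity isometries \emph{heavy} if $\abs{D_\phi \cap D_\psi} \geq \lambda k$. Both members of a heavy set are popular. Sets that are not heavy contribute at most $\lambda$ to $P_2$ in total.

The maps $\phi$ and $\psi$ carry $D_\phi \cap D_\psi$ bijectively to the corresponding intersections for $\{\phi^{-1}, \psi\phi^{-1}\}$ and $\{\psi^{-1}, \phi\psi^{-1}\}$. So if we consider $\{\id, \phi, \psi\}$ up to right multiplication, the heavy sets fall into $O(1)$ classes of at most three. Within a class, the intersections have a common size $wk$, and the class contributes at most $3w^2$ to $P_2$.

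Two of $\id$, $\phi$, $\psi$ differ by a translation $\tau$. So the class contains sets of the form $\{\tau, \chi\}$ and $\{\tau^{-1}, \chi\tau^{-1}\}$. These two sets are disjoint, because $\chi \in \{\tau^{-1}, \tau^2\}$ would give a $3$-AP in $S$. Hence the class contributes at least $2w^2 - O(m/k)$ to $P_0$, and different classes contribute different pairs. It follows that
\[
P_2 \leq \tfrac32P_0 + \lambda + O(m/k).
\]
Together with \eqref{eqn:p0}, this gives $P_0 \leq 40\eta$ and $P_2 \leq 70\eta$.

\emph{Step 3: Finding the reflection.} Since $P_1 \geq 2/3$, some typical point shares a popular isometry with at least $2k/3$ points. So some popular $\sigma$ has $\abs{D_\sigma} \geq k/3$. For any other popular $\psi$, the set $D_\sigma \cap D_\psi$ has at most $\sqrt{P_2}\,k \leq k/100$ typical points. Thus each typical $b \notin D_\sigma$ has $\Phi(a) \cap \Phi(b) = \emptyset$ for at least $k/3 - k/50 - O(m) \geq k/4$ typical points $a$. This gives $\abs{S \setminus D_\sigma} \leq 4P_0k + O(m) \leq k/100$.

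In particular $D_\sigma$ meets $\sigma(D_\sigma)$. If $\sigma$ were a translation, this would give a $3$-AP, so $\sigma$ is a reflection.
\end{proof}

\subsection{Counting differences near the star}

\begin{proof}[Proof of Lemma \ref{lem:below}]
Let $Z = D_\sigma$, which is a star because $S$ has no $3$-AP. Let $Y = S \setminus Z$ and $j = \abs Y \leq k/100$. Applying (B1) to $\sigma$, $\phi$, and $\sigma\phi$ shows that
\begin{equation} \label{eqn:inside}
\abs{\{z \in Z : \phi z \in Z\}} \leq Lm \quad \text{for every isometry } \phi \notin \{\id, \sigma\}.
\end{equation}

We first count differences inside $Z$. Consider the parallelograms in $Z$ whose diagonals are not of the form $\{z, \sigma z\}$. By \eqref{eqn:inside}, they have codegree at most $2Lm$. By Lemma \ref{lem:sparse}(ii), every nonempty $Z' \subseteq Z$ has a point that is covered in $Z'$, and this point lies in at most $6RLm$ of these parallelograms within $Z'$. Deleting such points one at a time, we see that there are $O(mk)$ of these parallelograms. Each causes at most two coincidences among the differences of the $\abs Z^2/4$ orbits of pairs under $\sigma$. Therefore
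\begin{equation} \label{eqn:diff-z}
\diff(Z) \geq \frac{\abs Z^2}{4} - O(mk) \geq \frac{k^2}{4} - \frac{jk}{2} - O(mk).
\end{equation}
If $j \leq M^4Lm$, this finishes the proof.

Otherwise, the set $\cG$ of isometries that are popular on $Y$ has fewer than $M$ elements, and $\sigma \notin \cG$. We count pairs $(z, \phi) \in Z \times \cG$ with $z \in D_\phi$. By \eqref{eqn:inside}, only $O(m)$ of them have $\phi z \in Z$. By \eqref{eqn:domains}, applied to $Y$ and the inverses of the elements of $\cG$, at most $2j + O(m)$ of them have $\phi z \in Y$. Together with Lemma \ref{lem:sparse}(ii), this shows that at least $0.9k$ points $z \in Z$ are covered in $S$ and lie in no $D_\phi$ with $\phi \in \cG$.

Fix such a point $z$, and suppose that $y \in Y \setminus W_z$ has $\mu(y - z) \geq 2$. Then $\{y,z\}$ is a side of a parallelogram in $S$, and the opposite side contains a point $w \in W_z$. One of the two isometries taking $z$ to $w$ carries $\{y,z\}$ to that opposite side. This isometry $\phi$ has $y, z \in D_\phi$, so it is not in $\cG$, and hence $\abs{D_\phi \cap Y} < \lambda j$. There are at most $6R$ possibilities for $\phi$. So the number of $y \in Y$ with $\mu(y - z) \geq 2$ is at most $3R + 6R\lambda j \leq j/10$.

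We have found at least $0.81jk$ pairs $\{y,z\}$ whose difference occurs nowhere else in $S$. Adding these differences to \eqref{eqn:diff-z} gives $\diff(S) \geq k^2/4 - O(mk)$. The implied constant depends only on $\eps$, so the lemma holds for sufficiently large $\alpha_0$.
\end{proof}

\end{document}
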